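\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Qpbar}{\overline{\QQ}_p}
\newcommand{\Gtame}{G(\mathbb A^{\infty,p})}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fN}{\mathfrak N}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\wt}{\mathrm{wt}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
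\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}

\begin{document}
\title{Ramification of Hilbert eigenvarieties via a trace identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a totally split prime $p$, Hsu determined the classical points at which the cuspidal Hilbert eigenvariety ramifies over the weight space, in terms of theta operators and of the splitting of local Galois representations. We give a simpler proof. The classicality theorem of Tian--Xiao and the duality argument in rigid cohomology are replaced by an identity between traces of Hecke operators, which follows from a lift of the Hasse invariant and the Weyl character formula. No deformation rings are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a totally real field $F$ of degree $d$, a prime $p$ that splits completely in $F$, and an ideal $\fN\subset\cO_F$ prime to $p$. The finite slope overconvergent Hilbert cusp forms of tame level $\fN$ are organized by the eigenvariety $\cE$ of Andreatta--Iovita--Pilloni (\cite{AIP16}). It has dimension $d+1$ and comes with a locally finite \emph{weight map}
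\[
 \wt\colon\cE\to\cW .
\]
We are concerned with the classical points at which this map is \emph{ramified}, that is, not \'etale.

Let $f$ be a classical cuspidal eigenform of level $K_1(\fN)^p\Iw_p$ and weight $((k_\fp)_{\fp\mid p},w)$, with all $k_\fp\geq2$. Write $\lambda_\fp$ for its $U_\fp$-eigenvalue, $x\in\cE$ for its point, and $\rho_x$ for its Galois representation. The $\fp$-slope $\val_p(\lambda_\fp)$ is called \emph{critical} if it equals $\frac{w+k_\fp-2}2$. Let $\Theta=\sum_\fp\Theta_\fp$ be the sum of the theta operators landing in the weight of $f$ (Section~\ref{subsec:theta}). We reprove the main theorem of \cite{Hsu}.

\begin{thm}\label{thm:main}
Suppose that $\val_p(\lambda_\fp)\neq\frac{w-1}2$ for every $\fp\mid p$. The following conditions are equivalent.
\begin{enumerate}
\item The weight map is ramified at $x$.
\item Some overconvergent cuspidal generalized eigenform with the weight and the Hecke eigenvalues of $f$ is not classical.
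\item The form $f$ lies in the image of $\Theta$.
\item For some $\fp\mid p$, the $\fp$-slope is critical and $\rho_x|_{\Gal_{F_\fp}}$ is a direct sum of two characters.
\end{enumerate}
If $f$ is new at $\fN$, then ``not classical'' in (2) is the same as ``not a scalar multiple of $f$''.
\end{thm}

Hsu words (2) in the second way. Newness is implicit there, through an appeal to multiplicity one: the Hecke algebra of $\cE$ has no operators at $\fN$, so an oldform satisfies that wording trivially. The wording above includes Hsu's statement and also covers oldforms.

For $F=\QQ$, the relation between (2) and (3) goes back to Coleman (\cite{Col96}). The equivalence of (3) and (4) is due to Breuil--Emerton (\cite{BE10}), and Bergdall reproved it by passing through (1) (\cite{Ber14}). Hsu's proof extends Bergdall's. Its heaviest step is from (2) to (3), where an overconvergent form has to be produced. That step uses the classicality theorem of Tian--Xiao (\cite{TX16}), which rests on the geometry of the Goren--Oort strata. It then reaches the critical slope through Poincar\'e duality on the rigid cohomology of the ordinary locus and a computation of the adjoint of $U_\fp$.

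We prove $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(1)$ without rigid cohomology and without quoting any classicality theorem. The idea is easiest to see for $F=\QQ$. By the Hopf trace formula, the trace of a Hecke operator divisible by $U_p$ on the cohomology of weight $k$ is a fixed linear combination of expressions
\[
 \frac{a^{k-1}}{a-b}-\frac{b^{k-1}}{a-b},\qquad a\in\ZZ_p^\times,\quad b\in p\ZZ_p .
\]
The trace on overconvergent forms is the $p$-adic limit of the classical traces in weights $k+(p-1)p^n$, and only the first term survives this limit. In the same way, the second term is the overconvergent trace in weight $2-k$. So the forms of weight $2-k$ account exactly for the non-classical forms of weight $k$. Theorem~\ref{thm:euler} is the version for general $F$.

The two Galois-theoretic implications follow known lines. The step $(3)\Rightarrow(4)$ is Kisin's argument (\cite[Theorem 6.6]{Kis03}). The step $(4)\Rightarrow(1)$ is Bergdall's constant weight argument (\cite{Ber14}, \cite{Ber20}), also used by Hsu. We apply it directly to tangent vectors of $\cE$, which avoids deformation rings and still yields the second theorem of \cite{Hsu}.

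\begin{thm}\label{thm:tangent}
Let $r$ be the number of primes $\fp\mid p$ as in (4). Then the tangent space at $x$ of the fiber of $\wt$ has dimension at least $r$. No hypothesis on the other slopes is needed.
\end{thm}

Several related works should be mentioned. Taking $p$-adic limits of the Eichler--Selberg trace formula is an idea of Koike (\cite{Koi75}). Urban uses limits of traces and alternating sums over the Weyl group for overconvergent cohomology (\cite{Urb11}). Kisin--Lai approximate overconvergent Hilbert forms by classical ones using a lift of the Hasse invariant (\cite{KL05}), and Lemma~\ref{lem:limit} adapts this device to traces. Tian--Xiao prove the identity of Theorem~\ref{thm:euler} geometrically for the tame Hecke algebra, and with the operators $U_\fp^2$ included under a further hypothesis (\cite[Theorems 2 and 3]{TX16}). Johansson obtains control theorems for unitary groups from a trace formula on Igusa varieties (\cite{Joh}). Ramification of the eigenvariety built from overconvergent cohomology is studied in \cite{BBL}. The contribution of this paper is the short derivation of Theorem~\ref{thm:euler}, with the $U_\fp$ included, and its use in Theorem~\ref{thm:main}.

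\subsection*{Structure of the paper}
Section~\ref{sec:Hilb} collects standard facts. Section~\ref{sec:cl} proves the trace identity and $(2)\Rightarrow(3)$. Sections~\ref{sec:eigen}, \ref{sec:Gal} and \ref{sec:def} prove $(1)\Rightarrow(2)$, $(3)\Rightarrow(4)$ and $(4)\Rightarrow(1)$, respectively.

\subsection*{Notations}
Put $G=\operatorname{Res}_{F/\QQ}\GL_2$. Let $\Sigma$ be the set of primes of $F$ above $p$, identified with the set of real places by an isomorphism $\mathbb C\cong\Qpbar$. Let $\Iw_p\subset G(\QQ_p)$ be the Iwahori subgroup. Spaces of forms are defined over $\QQ_p$, and we extend scalars without comment. The cyclotomic character has Hodge--Tate weight $-1$.

\section{Hilbert modular forms}\label{sec:Hilb}

We use the normalizations of \cite[Sec.\ 2--3]{TX16}, which are also those of \cite{Hsu}.

\subsection{Weights}
An \emph{integral weight} is a tuple of integers $\kappa=((k_\fp)_{\fp\in\Sigma},w)$ of the same parity. It is \emph{dominant} if all $k_\fp\geq2$. Put
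\[
 \nu_\fp=\frac{w-k_\fp}2,\qquad \mu_\fp=\frac{w+k_\fp-2}2 .
\]
For $J\subset\Sigma$, let $\kappa_J$ be obtained by replacing $k_\fp$ with $2-k_\fp$ for $\fp\in J$. This interchanges $\nu_\fp$ and $\mu_\fp$ for $\fp\in J$. We write $\kappa_\fp$ for $\kappa_{\{\fp\}}$. For $e\in\ZZ$, put $\kappa+e=((k_\fp+e)_\fp,w+e)$. This fixes each $\nu_\fp$ and adds $e$ to each $\mu_\fp$.

\subsection{Geometric perspective}\label{subsec:geom}
Let $K=K^p\Iw_p$, and let $S_\kappa\subset M_\kappa$ be the spaces of classical cusp forms and modular forms of level $K$. Call $K^p$ \emph{small} if the Hilbert modular variety of level $K^pG(\ZZ_p)$ carries a universal abelian scheme, its arithmetic groups are torsion free modulo the center, and $K\cap F^\times$ is totally positive. Every $K^p$ has a small open normal subgroup, and forms of level $K^p$ are defined by taking invariants.

Suppose $K^p$ is small. Let $X$ be the minimal compactification over $\ZZ_p$ at level $K^pG(\ZZ_p)$. The determinant $\omega$ of the Hodge bundle is ample on $X$. Forms of weight $\kappa$, and likewise cusp forms, are the sections of a coherent sheaf on $X$, and tensoring with $\omega^e$ changes $\kappa$ to $\kappa+e$. Fix a positive multiple $e$ of $p-1$ such that $\omega^e$ is very ample and has a section $E$ lifting a power of the Hasse invariant. For small rational $v\geq0$, put
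\[
 X(v)=\{|E|\geq p^{-v}\}.
\]
If $E_0,\dots,E_s$ is a $\ZZ_p$-basis of $H^0(X,\omega^e)$, the functions $E_i/E$ embed $X[1/E]$ as a closed subscheme of affine space, and $X(v)$ is its intersection with the polydisc of radius $p^v$. Since polynomials are dense in a Tate algebra, \emph{the algebraic sections of a coherent sheaf over $X[1/E]_{\QQ_p}$ are dense in its sections over $X(v)$}.

For $v>0$, let $S^\dagger_\kappa(v)\subset M^\dagger_\kappa(v)$ be the Banach spaces of cusp forms and modular forms on $X(v)$, with the supremum norm. Their unions over $v>0$ are the spaces $S^\dagger_\kappa\subset M^\dagger_\kappa$ of overconvergent forms. The canonical subgroup identifies $X(v)$ with an open subset of the variety of level $K$, and restriction embeds $S_\kappa$ in $S^\dagger_\kappa(v)$ and $M_\kappa$ in $M^\dagger_\kappa(v)$.

Let $t$ be a double coset of $K$ whose component at $p$ is that of $\prod_\fp U_\fp^{m_\fp}$. It acts boundedly on these spaces by
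\begin{equation}\label{eq:hecke}
 (tg)(A)=\sum_{\phi\colon A\to A'}\phi^*g(A').
\end{equation}
Here $\phi$ runs over a finite set of quasi-isogenies that does not depend on the weight. The $p$-part of $\phi$ is an isogeny whose kernel meets the canonical subgroup trivially. We call $t$ \emph{contracting} if all $m_\fp\geq1$. A contracting $t$ improves overconvergence, so it is compact and its trace does not depend on $v$. Recall from \cite{Ser62} that the trace of a compact operator is the sum of its eigenvalues, is additive in exact sequences, and satisfies $|\tr t|\leq\|t\|$.

\subsection{Automorphic perspective}\label{subsec:aut}
At tame level $K_1(\fN)$, let $\cH$ be the polynomial algebra over $\Qpbar$ in the $T_\fl$ and $S_\fl$ for $\fl\nmid\fN p$ and the $U_\fp$ for $\fp\in\Sigma$. Put $U_p=\prod U_\fp$. A \emph{system} is a character $y\colon\cH\to\Qpbar$ with $y(U_p)\neq0$. We write $B_y$ for the localization of an $\cH$-module $B$ at $\ker y$. For the spaces above, Riesz theory identifies $B_y$ with the generalized eigenspace, which is finite dimensional and independent of $v$.

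A system is \emph{Eisenstein} if the $y(T_\fl)$ are the Frobenius traces of a sum of two characters of $\Gal_F$. The systems in $M_\kappa/S_\kappa$ and $M^\dagger_\kappa/S^\dagger_\kappa$ are Eisenstein, because the constant terms lie in representations induced from the Borel subgroup. We also write $x$ for the system of $f$. It is not Eisenstein, since $\rho_x$ is absolutely irreducible.

Let $\pi$ be the automorphic representation of $f$, and $\kappa$ its weight. If $\pi_\fp$ is unramified, then $U_\fp$ has two eigenvalues on its Iwahori invariants, with valuations adding up to $w-1=\nu_\fp+\mu_\fp$. Otherwise $\pi_\fp$ is special, the invariants form a line, and $\val_p(\lambda_\fp)=\frac{w-2}2$. Under the hypothesis of Theorem~\ref{thm:main}, each $\lambda_\fp$ is therefore a simple eigenvalue. Strong multiplicity one and newform theory give
\begin{equation}\label{eq:old}
 (S_\kappa)_x\cong(\pi^{\infty,p})^{K_1(\fN)^p},\quad\text{with basis } V_\fd f_0\ \ (\fd\mid\fN/\fN_0).
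\end{equation}
Here $f_0$ is the new vector, $\fN_0$ is its tame level, and the $V_\fd$ are the degeneracy maps. This proves the last sentence of Theorem~\ref{thm:main}.

For dominant $\kappa$, the representation $L_\kappa=\bigotimes_\fp(\Sym^{k_\fp-2}\otimes\det^{\nu_\fp})$ of $G(\QQ_p)$ defines a local system on the complex Hilbert modular variety $Y$ of level $K$. Put
\[
 N_\kappa=S_\kappa^{\oplus2^d}\ \text{ if } d>1,\qquad N_\kappa=S_\kappa\oplus M_\kappa\ \text{ if } d=1,
\]
and define $N^\dagger_\kappa$ in the same way for every integral weight. The Eichler--Shimura--Harder isomorphism (\cite{Har87}) gives an equality of virtual Hecke modules
\begin{equation}\label{eq:ES}
 \sum_j(-1)^{d+j}[H^j(Y,L_\kappa)]=[N_\kappa]
\end{equation}
if some $k_\fp>2$. If all $k_\fp=2$, it holds up to Eisenstein systems. (In the first case the non-cuspidal cohomology consists of $\binom{d-1}{i}$ copies of $M_\kappa/S_\kappa$ in degree $d+i$, so it cancels when $d>1$.)

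\subsection{Fourier coefficients and theta operators}\label{subsec:theta}
An overconvergent cusp form $g$ of tame level $K_1(\fN)$, for any $\fN$ prime to $p$, is determined by its Fourier coefficients $a(\fa,g)$, indexed by the nonzero ideals of $\cO_F$. They obey the usual formulas
\begin{equation}\label{eq:q}
 a(\fa,g)=a(\cO_F,T_\fa g),\qquad a(\fa,U_\fl g)=a(\fa\fl,g),\qquad a(\fa,V_\fl g)=a(\fa\fl^{-1},g),
\end{equation}
where $U_\fl=T_\fl$ for $\fl\mid\fN p$, and coefficients at non-integral ideals are zero. The two customary versions of $K_1(\fN)$ are conjugate under $\Gtame$, so it does not matter which is used. The operator $p^{-\nu_\fp}U_\fp$ preserves integrality of $q$-expansions, so (\cite[Corollary 3.24]{TX16})
\begin{equation}\label{eq:slope}
 (S^\dagger_\kappa)_y\neq0\quad\Longrightarrow\quad\val_p(y(U_\fp))\geq\nu_\fp\ \text{ for all }\fp .
\end{equation}

For dominant $\kappa$ and $\fp\in J$, there is a differential operator
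\[
 \Theta_\fp\colon M^\dagger_{\kappa_J}\to M^\dagger_{\kappa_{J\setminus\{\fp\}}}
\]
which commutes with $\Gtame$ and with the $U_\fq$ for $\fq\in\Sigma$. Up to a nonzero constant, it multiplies the coefficient of $q^\xi$ by $\xi^{k_\fp-1}$, with $\xi$ viewed in $F_\fp=\QQ_p$. So it preserves cusp forms and is \emph{injective on cusp forms}. The map $\Theta$ of Theorem~\ref{thm:main} is $\sum_\fp\Theta_\fp\colon\bigoplus_\fp M^\dagger_{\kappa_\fp}\to S^\dagger_\kappa$.

\section{Classicality theorems}\label{sec:cl}

In the next two lemmas, $K^p$ is small and $t$ is a contracting double coset.

\subsection{Overconvergent traces}

\begin{lem}\label{lem:limit}
For every integral weight $\kappa$,
\[
 \tr(t\mid S^\dagger_\kappa)=\lim_{n\to\infty}\tr(t\mid S_{\kappa+ep^n}).
\]
The same holds with $M$ in place of $S$.
\end{lem}

\begin{proof}
The two cases have the same proof. Put $B=S^\dagger_\kappa(v)$. Division by $E^{p^n}$ identifies $S^\dagger_{\kappa+ep^n}(v)$ with $B$. It carries $t$ to a compact operator $t_n$ on $B$, and $S_{\kappa+ep^n}$ to a finite dimensional $t_n$-stable subspace $C_n\subset B$. We must show that $\tr(t_n\mid C_n)\to\tr(t\mid B)$.

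We first check that $\|t_n-t\|\to0$ if $v$ is small enough. By \eqref{eq:hecke},
\[
 (t_ng)(A)=\sum_\phi u(\phi)^{p^n}\phi^*g(A'),\qquad u(\phi)=\frac{\phi^*E(A')}{E(A)} .
\]
The ratio $u$ is an analytic function on the part of the minimally compactified Hecke correspondence lying over $X(v)$. This part is finite over $X(v)$, hence affinoid. Over the ordinary locus $X(0)$, each $\phi$ induces an isomorphism of formal groups and so preserves the Hasse invariant. Thus $|u-1|\leq p^{-1}$ there. It follows that $|E|<1$ on the affinoid $\{|u-1|\geq p^{-1/2}\}$, and by the maximum principle $|E|$ is bounded away from $1$ on it. After shrinking $v$ we therefore have $|u-1|\leq p^{-1/2}$ everywhere. Then $u^{p^n}\to1$ uniformly, and $\|t_n-t\|\to0$.

Next let $q_n\colon B\to B/C_n$ be the projection. An algebraic section over $X[1/E]_{\QQ_p}$ extends to $X_{\QQ_p}$ after multiplication by any large power of $E$, so it lies in $C_n$ for all large $n$. These sections are dense in $B$ and $\|q_n\|\leq1$, so $\|q_n(g)\|\to0$ for every $g\in B$. Since $t$ is a limit of operators of finite rank, $\|q_nt\|\to0$. Hence
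\[
 |\tr(t\mid B)-\tr(t_n\mid C_n)|
 =|\tr(t-t_n\mid B)+\tr(t_n\mid B/C_n)|
 \leq\max(\|t-t_n\|,\|q_nt\|)\longrightarrow0.\qedhere
\]
\end{proof}

\subsection{Classical traces}
Let $\Delta\subset G(\QQ_p)$ be the component of $t$ at $p$.

\begin{lem}\label{lem:hopf}
There are finitely many $\gamma_i\in\Delta$ and $c_i\in\ZZ$ such that, for every dominant $\kappa$,
\[
 \sum_j(-1)^{d+j}\tr(t\mid H^j(Y,L_\kappa))=\sum_ic_i\tr(\gamma_i\mid L_\kappa).
\]
\end{lem}

\begin{proof}
Represent the components of $Y$ by adeles that are trivial at $p$. Then $H^*(Y,L_\kappa)$ is a sum of spaces $H^*(\overline\Gamma,L_\kappa)$, where $\Gamma\subset G(\QQ)\cap\Iw_p$ is an arithmetic group and $\overline\Gamma=\Gamma/(\Gamma\cap F^\times)$. The diagonal blocks of $t$ are sums of operators $[\Gamma\alpha\Gamma]$ with $\alpha\in G(\QQ)\cap\Delta$. It suffices to treat one such operator.

By \cite{BS73}, $\ZZ$ has a finite resolution $P_\bullet$ by finite free $\ZZ[\overline\Gamma]$-modules. Put $\Gamma'=\Gamma\cap\alpha\Gamma\alpha^{-1}$. Choose a chain map $h\colon P_\bullet\to P_\bullet$ lifting the identity of $\ZZ$, with $h(\gamma z)=\alpha^{-1}\gamma\alpha\,h(z)$ for $\gamma\in\Gamma'$. Then $[\Gamma\alpha\Gamma]$ is induced by the endomorphism
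\[
 \psi\longmapsto\Big(z\mapsto\sum_{\gamma\in\Gamma/\Gamma'}\gamma\alpha\,\psi(h(\gamma^{-1}z))\Big)
\]
of $\Hom_\Gamma(P_\bullet,L_\kappa)$. A basis of $P_j$ identifies the $j$th term with a power of $L_\kappa$, and the endomorphism with a matrix whose entries lie in $\ZZ[\Gamma\alpha\Gamma]$ and do not depend on $\kappa$. The alternating sum of its traces on the complex equals that on the cohomology.
\end{proof}

\subsection{The trace identity}
From now on the tame level is $K_1(\fN)$ unless we say otherwise.

\begin{thm}\label{thm:euler}
For every dominant weight $\kappa$ and every non-Eisenstein system $y$,
\[
 \dim(S_\kappa)_y=\sum_{J\subset\Sigma}(-1)^{\#J}\dim(S^\dagger_{\kappa_J})_y .
\]
\end{thm}

\begin{proof}
We start at a small level, with $t$ contracting and $\gamma_i,c_i$ as in Lemma~\ref{lem:hopf}. The $\fp$-component of $\gamma_i$ has unit trace and determinant in $p\ZZ_p$. So it has eigenvalues $a_{i\fp}\in\ZZ_p^\times$ and $b_{i\fp}\in p\ZZ_p\setminus\{0\}$, and the character of $L_\kappa$ is
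\begin{equation}\label{eq:weyl}
 \tr(\gamma_i\mid L_\kappa)=\prod_\fp
 \frac{a_{i\fp}^{\mu_\fp}b_{i\fp}^{\nu_\fp}-a_{i\fp}^{\nu_\fp}b_{i\fp}^{\mu_\fp}}{a_{i\fp}-b_{i\fp}} .
\end{equation}
Let $\kappa$ be any integral weight for the moment. Apply \eqref{eq:ES}, Lemma~\ref{lem:hopf} and \eqref{eq:weyl} in the weights $\kappa+ep^n$ for large $n$. Since $a_{i\fp}^{ep^n}\to1$ and $b_{i\fp}^{ep^n}\to0$, Lemma~\ref{lem:limit} gives
\[
 \tr(t\mid N^\dagger_\kappa)=\sum_ic_i\prod_\fp\frac{a_{i\fp}^{\mu_\fp}b_{i\fp}^{\nu_\fp}}{a_{i\fp}-b_{i\fp}} .
\]
Now let $\kappa$ be dominant, and use this formula for each $\kappa_J$. Expanding the product in \eqref{eq:weyl}, we find
\begin{equation}\label{eq:trace}
 \sum_J(-1)^{\#J}\tr(t\mid N^\dagger_{\kappa_J})=\sum_j(-1)^{d+j}\tr(t\mid H^j(Y,L_\kappa)).
\end{equation}
This also holds at tame level $K_1(\fN)$, for all $t\in U_p\cH$. Indeed, at a small normal sublevel, the product of such a $t$ with the projector onto the $K_1(\fN)^p$-invariants is a linear combination of contracting double cosets.

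It remains to separate the systems. For a system $z$, let $c(z)\in\ZZ$ be its signed multiplicity on the left of \eqref{eq:trace} minus that on the right. Then $\sum_zc(z)z(t)=0$ for $t\in U_p\cH$. As $z$ runs over the systems that occur, $z(U_p)$ tends to $0$, and $z(t)$ is bounded for each $t\in\cH$. Choose $t_0\in\cH$ with $y(t_0)=1$ that vanishes at the finitely many other such $z$ with $|z(U_p)|\geq|y(U_p)|$. Taking $t=t_0\,(U_p/y(U_p))^m$ and letting $m\to\infty$ gives $c(y)=0$. As $y$ is not Eisenstein, \eqref{eq:ES} shows that this is the asserted equality multiplied by $2^d$.
\end{proof}

\begin{cor}\label{cor:small}
With $\kappa$ and $y$ as above, if $\val_p(y(U_\fp))<\mu_\fp$ for all $\fp$, then $(S^\dagger_\kappa)_y=(S_\kappa)_y$.
\end{cor}

\begin{proof}
The terms with $J\neq\emptyset$ vanish, by \eqref{eq:slope} in weight $\kappa_J$.
\end{proof}

\subsection{Classicality in critical slope}
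For the rest of the paper, $\kappa$ is the weight of $f$. We prove $(2)\Rightarrow(3)$, with a single theta operator.

\begin{prop}\label{prop:2to3}
Under the hypothesis of Theorem~\ref{thm:main}, if $(S^\dagger_\kappa)_x\neq(S_\kappa)_x$, then $f\in\Theta_\fp(S^\dagger_{\kappa_\fp})$ for some $\fp$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:euler}, $(S^\dagger_{\kappa_J})_x\neq0$ for some $J\neq\emptyset$. Pick $\fp\in J$. Applying the injective maps $\Theta_\fq$ for $\fq\in J$, with $\Theta_\fp$ last, shows that $\Theta_\fp((S^\dagger_{\kappa_\fp})_x)\neq0$. This finite dimensional space contains a common eigenvector $\Theta_\fp g$ of $\cH$ and the $U_\fl$ for $\fl\mid\fN$. Likewise $(S_\kappa)_x$ contains a common eigenvector $f_1$. By \eqref{eq:q}, both can be scaled to have first coefficient $1$, and then their coefficients agree at all ideals prime to $\fN$. The operator $Q=\prod_{\fl\mid\fN}(1-V_\fl U_\fl)$ deletes the other coefficients. So at a higher tame level
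\[
 \Theta_\fp(Qg)=Qf_1\neq0 .
\]

The forms in $\pi$ of Iwahori level at $p$ and arbitrary tame level, on which $U_\fq=\lambda_\fq$ for all $\fq\in\Sigma$, make up the irreducible representation $\pi^{\infty,p}$ of $\Gtame$. It contains $f$ and $Qf_1$. The image of $\Theta_\fp$ on cusp forms of all tame levels is $\Gtame$-stable and contains $Qf_1$, so it contains $f$. Finally, $\Theta_\fp$ is equivariant and injective on cusp forms, so the cuspidal preimage of $f$ has tame level $K_1(\fN)$.
\end{proof}

\section{Eigenvariety}\label{sec:eigen}

We recall what the construction of $\cE$ provides (\cite{AIP16}, \cite{Buz07}). We work over a finite extension $L$ of $\QQ_p$ over which the points under discussion are rational.

The space $\cW$ parametrizes characters of $(\ZZ_p^\times)^\Sigma\times\ZZ_p^\times$, and an integral weight corresponds to the exponents $((\nu_\fp)_\fp,w)$. The $k_\fp$ and $w$ extend to analytic functions on $\cW$ which are local coordinates. In families, $U_\fp$ is replaced by an operator that specializes to $p^{-\nu_\fp}U_\fp$ in integral weights. Its eigenvalue is a unit $u_\fp\in\cO(\cE)^\times$.

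The points of $\cE$ over an integral weight are the systems occurring in the overconvergent cusp forms of that weight. Each has a basis of affinoid neighborhoods that are finite over balls in $\cW$, with every irreducible component surjecting onto the ball. Put $\Lambda=\widehat\cO_{\cW,\kappa}$. Localizing the module of families at $x$ and completing gives a finite free $\Lambda$-module $\cM$ with
\[
 \cM/\mathfrak m_\Lambda\cM=(S^\dagger_\kappa)_x ,
\]
and $\widehat\cO_{\cE,x}$ is the $\Lambda$-algebra generated by the Hecke operators in $\operatorname{End}_\Lambda(\cM)$. The next lemma is $(1)\Rightarrow(2)$.

\begin{lem}\label{lem:1to2}
Under the hypothesis of Theorem~\ref{thm:main}, if $(S^\dagger_\kappa)_x=(S_\kappa)_x$, then $\wt$ is \'etale at $x$.
\end{lem}

\begin{proof}
Form the analogous module $\cM_0$ at tame level $K_1(\fN_0)$, using the same Hecke operators. Its fiber is the space of $K_1(\fN_0)^p$-invariants in $(S_\kappa)_x$, which is the line spanned by $f_0$. So $\cM_0$ has rank one, and the Hecke operators act on it by elements of $\Lambda$. By \eqref{eq:old} and Nakayama's lemma, the images of the Hecke equivariant maps $V_\fd\colon\cM_0\to\cM$ generate $\cM$. The Hecke operators therefore act on $\cM$ by the same scalars, and $\widehat\cO_{\cE,x}=\Lambda$.
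\end{proof}

\section{Galois representations}\label{sec:Gal}

We use two results from $p$-adic Hodge theory, both of which also enter Hsu's proof. The first is local-global compatibility (\cite{Sai09}, \cite{Ski09}). If the automorphic representation of a classical cuspidal eigenform of dominant weight is unramified at $\fp$, then its Galois representation is crystalline at $\fp$. The Hodge--Tate weights are $\nu_\fp<\mu_\fp$, and the eigenvalues of $\varphi$ are the two eigenvalues of $U_\fp$.

The second is Kisin's interpolation of crystalline periods (\cite{Kis03}), in the form of \cite[Theorem 3.3.3]{BC09}. Write $D^+_\cris(W)=(B^+_\cris\otimes W)^{\Gal_{\QQ_p}}$, which is contained in $\Fil^0D_\cris(W)$.

\begin{thm}[Kisin, Bella\"iche--Chenevier]\label{thm:kisin}
Let $R$ be a reduced affinoid algebra, $u\in R^\times$, and $W$ a continuous representation of $\Gal_{\QQ_p}$ on $R^2$ with Sen polynomial $T(T-h)$. Let $Z\subset\Sp R$ be a Zariski dense set of points $z$ such that $h(z)$ is a positive integer and $W_z$ is crystalline with $u(z)$ as an eigenvalue of $\varphi$. Assume that for every $C$ the set $\{z\in Z: h(z)>C\}$ accumulates at each point of $Z$, that is, it is Zariski dense in a basis of neighborhoods. Then for every $y\in\Sp R$:
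\begin{enumerate}
\item[(a)] $D^+_\cris(W_y)^{\varphi=u(y)}\neq0$.
\item[(b)] If $D^+_\cris(W_y^{\mathrm{ss}})^{\varphi=u(y)}$ has dimension one, then $D^+_\cris(W\otimes_RR')^{\varphi=u}$ is free of rank one over $R'$ for every Artinian quotient $R'$ of the local ring at $y$.
\end{enumerate}
\end{thm}

Let $y\in\cE$ be a non-Eisenstein point of integral weight. By \cite{Nys96} and \cite{Rou96}, the pseudo-character carried by $\cE$ is the trace of a representation $\rho_R\colon\Gal_F\to\GL_2(R)$ on a small affinoid neighborhood $\Omega=\Sp R$ of $y$ in the \emph{reduced} eigenvariety. We take $\Omega$ as in Section~\ref{sec:eigen} and without Eisenstein points. Fix $\fp\in\Sigma$, and let $\chi\colon\ZZ_p^\times\to R^\times$ be the component of the weight that interpolates $z\mapsto z^{\nu_\fp}$. Put
\[
 W=\rho_R|_{\Gal_{F_\fp}}\otimes(\chi\circ\chi_{\mathrm{cyc}}),\qquad u=u_\fp,\qquad h=k_\fp-1 .
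\]

\begin{lem}\label{lem:family}
The triple $(W,u,h)$ satisfies the hypotheses of Theorem~\ref{thm:kisin}.
\end{lem}

\begin{proof}
The valuations of all the $u_\fq$ on $\Omega$ are bounded by some $c\geq0$. Let $Z$ be the set of points of integral weight with all $k_\fq>2c+2$. At these points $\val_p(u_\fq)<\frac{k_\fq-2}2$. So they are classical by Corollary~\ref{cor:small}, and they are not special at $\fp$. Thus $W_z$ is crystalline for $z\in Z$, with weights $0$ and $h(z)$ and with eigenvalue $u(z)$.

The integral weights whose $k_\fq$ all exceed a given bound are Zariski dense in every ball around an integral weight. The description of neighborhoods in Section~\ref{sec:eigen} now gives the density and accumulation properties of $Z$. The coefficients of the Sen polynomial are analytic (\cite{Sen88}), so it equals $T(T-h)$ by density.
\end{proof}

We can now prove $(3)\Rightarrow(4)$.

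\begin{prop}\label{prop:3to4}
If $f$ lies in the image of $\Theta$, then for some $\fp$ we have $\val_p(\lambda_\fp)=\mu_\fp$ and $\rho_x|_{\Gal_{F_\fp}}$ splits.
\end{prop}

\begin{proof}
Localizing at $x$ shows that $(M^\dagger_{\kappa_\fp})_x\neq0$ for some $\fp$. As $x$ is not Eisenstein, $(S^\dagger_{\kappa_\fp})_x\neq0$. By \eqref{eq:slope} in weight $\kappa_\fp$, we get $\val_p(\lambda_\fp)\geq\mu_\fp>\frac{w-2}2$. So $\pi_\fp$ is unramified and $V=\rho_x|_{\Gal_{F_\fp}}$ is crystalline. The two slopes of $D=D_\cris(V)$ add up to $\nu_\fp+\mu_\fp$, and each is at least $\nu_\fp$ by weak admissibility. Hence $\val_p(\lambda_\fp)=\mu_\fp$, and the other eigenvalue has valuation $\nu_\fp$.

The space $(S^\dagger_{\kappa_\fp})_x$ gives a point $y\in\cE$ of weight $\kappa_\fp$ with $\rho_y\cong\rho_x$. At this point $W_y=V(\mu_\fp)$ and $u(y)=p^{-\mu_\fp}\lambda_\fp$. By Theorem~\ref{thm:kisin}(a), the line $\Fil^{\mu_\fp}D$ is the $\lambda_\fp$-eigenline of $\varphi$. The two eigenlines therefore decompose $D$ as a filtered $\varphi$-module, and $V$ splits.
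\end{proof}

\section{Galois deformations}\label{sec:def}

Let $\Omega=\Sp R$ be a neighborhood of $x$ as in Section~\ref{sec:Gal}.

\begin{lem}\label{lem:const}
If $\val_p(\lambda_\fp)=\mu_\fp$ and $\rho_x|_{\Gal_{F_\fp}}$ splits, then $dk_\fp$ vanishes on $T_x\Omega$.
\end{lem}

\begin{proof}
The slope shows that $\pi_\fp$ is unramified. So $W_x=\psi_1\oplus\psi_2$, where the $\psi_i$ are crystalline characters of weights $0$ and $h_0=k_\fp-1>0$. Their slopes are also $0$ and $h_0$, so $D_\cris(W_x)^{\varphi=u(x)}=D_\cris(\psi_2)$. Together with Theorem~\ref{thm:kisin}(a), this shows that part (b) applies at $x$.

A nonzero tangent vector $\xi$ is a surjection $R\to L[\varepsilon]$, where $\varepsilon^2=0$. Put $\widetilde W=W\otimes_RL[\varepsilon]$. Let $W'\subset\widetilde W$ be the preimage of $\psi_2$, so that $W''=W'/\varepsilon\psi_1$ is an extension of $\psi_2$ by itself. By (b), there is $s\in D_\cris(\widetilde W)^{\varphi=u}$ with $\varepsilon s\neq0$. Multiplication by $\varepsilon$ factors through $W_x$, so the image of $s$ in $D_\cris(W_x)$ is nonzero. This image has eigenvalue $u(x)$, so it spans $D_\cris(\psi_2)$. Hence $s\in D_\cris(W')$, and $D_\cris(W'')\to D_\cris(\psi_2)$ is onto. Thus $W''$ is crystalline, and its Sen operator is the scalar $h_0$.

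In a basis lifting eigenvectors for $\psi_1$ and $\psi_2$, the Sen operator of $\widetilde W$ therefore has the shape
\[
 \begin{pmatrix}*\,\varepsilon&*\,\varepsilon\\ *\,\varepsilon&h_0\end{pmatrix}.
\]
So $h_0$ is a root of its characteristic polynomial, which is $T(T-h_0-\varepsilon\,dk_\fp(\xi))$ by Lemma~\ref{lem:family}. Since $h_0\neq0$, we get $dk_\fp(\xi)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tangent}]
By Lemma~\ref{lem:const}, the image of $T_x\Omega\to T_\kappa\cW$ has dimension at most $d+1-r$. On the other hand, $\dim T_x\Omega\geq\dim_x\Omega=d+1$. So the kernel has dimension at least $r$, and it is contained in the tangent space of the fiber of $\wt\colon\cE\to\cW$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:1to2} gives $(1)\Rightarrow(2)$, Proposition~\ref{prop:2to3} gives $(2)\Rightarrow(3)$, and Proposition~\ref{prop:3to4} gives $(3)\Rightarrow(4)$. If (4) holds, the fiber of $\wt$ has a nonzero tangent vector at $x$ by Theorem~\ref{thm:tangent}, and (1) follows.
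\end{proof}

\end{document}
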